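\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}

\title{The sharp modulus of continuity of the mean index\\ in Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Wu proved that the upper and lower mean index of a bounded linear Hamiltonian system are uniformly continuous in the coefficients. We compute the modulus of continuity exactly. For systems in $\R^{2d}$ with coefficients bounded by $K$, it equals $dK/(\arcsin\frac{\delta}{2K}+\arcosh\frac{2K}{\delta})$ for every $0<\delta\le 2K$. We also find the best log-H\"older constant near a given quasi-periodic or ergodic system. It is the sum of the positive Lyapunov exponents which no dominated splitting separates from zero. In the quasi-periodic case, we describe these exponents by the Fredholm property of a family of operators.
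\end{abstract}

\section{Introduction}

This paper is about the dependence of the mean index on the coefficients of the linear Hamiltonian system
\begin{equation}\label{eq:sys}
\dot z=JB(t)z,\quad t\in\R,\qquad J=\begin{bmatrix}0&-I\\ I&0\end{bmatrix}.
\end{equation}
Here $B(t)$ lies in the space $\Sym(2d)$ of real symmetric $2d\times2d$ matrices. Matrices carry the operator norm, and matrix functions carry the supremum of this norm. The basic assumption is
\begin{itemize}
\item[{\bf(L1)}] $B\in E_K:=\{B\in C^0(\R,\Sym(2d)) : \|B\|\le K\}$, where $K>0$.
\end{itemize}
Write $\gamma_B(t)\in\Sp(2d)$ for the fundamental solution with $\gamma_B(0)=I$, and $i_1$ for the Maslov-type index \cite{Lon02}. The growth rate of $i_1$ is the classical mean index when $B$ is periodic. For non-periodic orbits it was considered by Ekeland \cite{Eke90}. The rate need not exist, and Hu and Wu \cite{HW20} introduced the following numbers.

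\begin{defn}
The upper and lower mean index of \eqref{eq:sys} are
\[
\mI_U(B)=\varlimsup_{l\to+\infty}\frac{i_1(\gamma_B,[0,l])}{l},\qquad
\mI_L(B)=\varliminf_{l\to+\infty}\frac{i_1(\gamma_B,[0,l])}{l}.
\]
If they agree, their value is denoted by $\mI(B)$. The indices in negative time are $\mI_U^-(B)=-\mI_L(\check B)$ and $\mI_L^-(B)=-\mI_U(\check B)$, where $\check B(t)=-B(-t)$.
\end{defn}

By \cite[Theorem 1.2]{HW20}, these four functions are uniformly continuous on $E_K$. No modulus is given there. The mean index extends the rotation number of Johnson and Moser \cite{JM82}, and hence the integrated density of states of Schr\"odinger operators (see \cite{Joh87,LW25} for higher dimensions). For these quantities the order of the modulus is known. Craig and Simon \cite{CS83a,CS83b} proved the log-H\"older bound $C/\log(1/\delta)$ for ergodic potentials, and Bourgain and Klein \cite{BK13} removed ergodicity. Gorodetski and Kleptsyn \cite{GK25} proved a bound of the same form for smooth ergodic families of circle cocycles; see also \cite{BCDFK22,DGK25}. Gan and Kr\"uger \cite{GK11} showed that the order cannot be improved; see also \cite{ALSZ24}. As far as we know, the best constant has not been determined, either globally or near a given system. Our first theorem gives the whole modulus, in every dimension and at every scale.

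\begin{thm}\label{thm:global}
Let $0<\delta\le2K$, and let $\mI_*$ be any of $\mI_U,\mI_L,\mI_U^-,\mI_L^-$. Then
\begin{equation}\label{eq:global}
\max_{\substack{B_1,B_2\in E_K\\ \|B_1-B_2\|\le\delta}}|\mI_*(B_1)-\mI_*(B_2)|
=\frac{dK}{\arcsin\dfrac{\delta}{2K}+\arcosh\dfrac{2K}{\delta}} .
\end{equation}
\end{thm}

As $\delta\to0$, the right side is $(dK+o(1))/\log(1/\delta)$. This asymptotic bound remains true for unbounded coefficients, with $K$ and $\delta$ replaced by time averages (Corollary \ref{cor:mean}).

Near a particular system, the constant $dK$ can be lowered. We find the right constant under the next assumption.
\begin{itemize}
\item[{\bf(L2)}] $B(t)=S(\phi_tp)$, where $\phi$ is a continuous flow on a compact metric space $X$, $S\in C^0(X,\Sym(2d))$, and $p$ is generic for an ergodic invariant probability measure $\mu$.
\end{itemize}
Generic means that $\frac1l\int_0^lF(\phi_tp)\,dt\to\int F\,d\mu$ as $l\to+\infty$, for all $F\in C^0(X)$. Every quasi-periodic system satisfies (L2). So does the linearization of a $C^2$ Hamiltonian system along almost every orbit, for any compactly supported ergodic measure. Under (L2) the number $\mI(B)$ exists; see \cite{Rue85,Joh87} or Lemma \ref{lem:additive}.

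For $q\in X$ put $B_q(t)=S(\phi_tq)$ and $\gamma_q=\gamma_{B_q}$. Let $\lambda_1\ge\dots\ge\lambda_{2d}$ be the Lyapunov exponents with respect to $\mu$, so that $\lambda_{2d+1-j}=-\lambda_j$. Singular values are written $\sigma_1\ge\sigma_2\ge\cdots$.

\begin{defn}\label{def:kappa}
An index $j\in\{1,\dots,d\}$ is \emph{dominated} if there are $C,\beta>0$ with
\[
\sigma_{j+1}(\gamma_q(t))\le Ce^{-\beta t}\sigma_j(\gamma_q(t))\qquad(q\in\supp\mu,\ t\ge0).
\]
Let $k$ be the largest dominated index, and let $k=0$ if there is none. We set
\[
\kappa=\lambda_{k+1}+\dots+\lambda_d\qquad(\kappa=0\text{ if }k=d).
\]
\end{defn}

\begin{thm}\label{thm:local}
Assume {\rm(L2)}, and let $\mI_*$ be $\mI_U$ or $\mI_L$. As $B_1\ne B_2$ tend uniformly to $B$ through continuous functions,
\begin{equation}\label{eq:local}
\varlimsup_{B_1,B_2\to B}\ |\mI_*(B_1)-\mI_*(B_2)|\,\log\frac1{\|B_1-B_2\|}=\kappa .
\end{equation}
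More precisely, the following hold for every $\eta>0$.
\begin{itemize}
\item[\rm(i)] There is $\eps>0$ such that, if $\|B_1-B\|\le\eps$, $\|B_2-B\|\le\eps$ and $B_1\neq B_2$, then
\[
|\mI_*(B_1)-\mI_*(B_2)|\le\frac{\kappa+\eta}{\log(1/\|B_1-B_2\|)}.
\]
\item[\rm(ii)] For every $\eps>0$ and all sufficiently small $\delta>0$, there is $S'\in C^0(X,\Sym(2d))$ with $\|S'-S\|\le\eps$ such that $B'(t)=S'(\phi_tp)$ satisfies
\[
\mI(B'+\delta I)-\mI(B'-\delta I)\ge\frac{\kappa-\eta}{\log(1/\delta)}.
\]
\end{itemize}
\end{thm}

Thus, for quasi-periodic $B$, the value in \eqref{eq:local} is already reached by quasi-periodic systems with the same frequencies. No arithmetic condition is needed. The lower bounds in both theorems use general symmetric coefficients, and we do not claim them for the smaller class of Schr\"odinger potentials.

Hu and Wu also connected the mean index of an asymptotically periodic system with the Fredholm property of
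\[
\cA=-J\frac{d}{dt}-B:\ W^{1,2}(\R,\R^{2d})\to L^2(\R,\R^{2d}).
\]
For quasi-periodic systems we obtain a quantitative connection.

\begin{cor}\label{cor:fredholm}
Let $B$ be quasi-periodic. The upper limit in \eqref{eq:local} is the sum of those $\lambda_j$, $1\le j\le d$, for which $\cA-sJ$ fails to be Fredholm at every $s\in[0,\lambda_j]$. For $d=1$, it is $0$ if $\cA$ is Fredholm, and $\lambda_1$ otherwise.
\end{cor}

The value can be positive, as in the examples of Millionshchikov and Vinograd (see \cite{JONNF16}).

Several ideas in the proofs come from earlier work. For $d=1$, the proof of Theorem \ref{thm:global} bounds the time that one solution needs to gain a turn on another. This is the method of \cite{GK25}, and it is close to relative oscillation theory \cite{StT10}. We carry it out without loss for the matrix Pr\"ufer angles of \cite{Atk64}. Theorem \ref{thm:local}(i) is a finite-interval form of the subharmonicity argument of \cite{CS83a}; a Thouless formula on a centre bundle appears in \cite{LWYZ26}. Part (ii) starts from Ma\~n\'e's idea of mixing Oseledets directions, as developed by Bochi and Viana \cite{Boc02,BV05}. It ends by counting approximate eigenfunctions, in the manner of Halperin \cite{ST85}. The main step between the two is to permute all the Oseledets lines exactly. This lets every exponent in $\kappa$ contribute at the same scale $\delta$.

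Section 2 contains the proof of Theorem \ref{thm:global}. The two parts of Theorem \ref{thm:local} are proved in Sections 3 and 4, and Corollary \ref{cor:fredholm} in Section 5. Section 6 is an appendix with the facts we use about the Maslov index.

\section{The modulus of continuity of the lower and upper index}

The map $B\mapsto\check B$ is an isometry of $E_K$ onto itself, so it is enough to treat $\mI_U$ and $\mI_L$. Unless stated otherwise, coefficients in this section are only assumed to be locally integrable.

Identify $\R^{2d}$ with $\C^d$ so that $J$ is multiplication by $i$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. A Lagrangian subspace has the form $L=UL_0$, with $L_0=\R^d$ and $U$ unitary. The unitary matrix $W(L)=UU^T$ depends only on $L$. Put $L(t)=\gamma_B(t)\gamma_B(a)^{-1}L$ and, with a continuous choice of argument,
\[
\rho_L(B,[a,b])=\frac1{2\pi}\arg\det W(L(t))\Big|_{t=a}^{t=b},\qquad \rho=\rho_{L_0}.
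\]
By Lemma \ref{lem:winding}(b), $\rho(B,[0,l])$ can replace $i_1(\gamma_B,[0,l])$ in the definition of the mean index.

\begin{lem}\label{lem:key}
Let $g:\R\to(0,\infty)$ be continuous and $\pi$-periodic, and let $F\in L^1[a,b]$. Suppose that
\[
g(u)\,\big|\langle B_1(t)e^{uJ}y,e^{uJ}y\rangle-\langle B_2(t)y,y\rangle\big|\le F(t)
\]
for all $t\in[a,b]$, $u\in\R$ and $|y|=1$. Then
\[
|\rho(B_1,[a,b])-\rho(B_2,[a,b])|\le d+d\,\frac{\int_a^bF(t)\,dt}{\int_0^\pi g(u)\,du}.
\]
\end{lem}

\begin{proof}
After uniform approximation from below, we may assume that $g(u)=\sum_ng_ne^{2inu}$ is a positive trigonometric polynomial. Let $G(u)=\sum_{n\ne0}\frac{g_n}{2in}e^{2inu}$. It is real and $\pi$-periodic, and $G'=g-g_0\ge-g_0$. Hence $\max G-\min G\le\pi g_0$.

Let $L_1(t),L_2(t)$ be the Lagrangian paths of the two systems, and put $W_r=W(L_r(t))$ and $V=W_1W_2^{-1}$. Fix $t$. Lemma \ref{lem:angles}(a) gives an orthonormal basis $y_j$ of $L_2(t)$ and numbers $u_j$ such that the vectors $x_j=e^{u_jJ}y_j$ form an orthonormal basis of $L_1(t)$, and $Vy_j=e^{2iu_j}y_j$. Set
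\[
b_j=\langle B_1(t)x_j,x_j\rangle-\langle B_2(t)y_j,y_j\rangle .
\]
We have $\dot VV^{-1}=\dot W_1W_1^{-1}-V\dot W_2W_2^{-1}V^{-1}$. So Lemma \ref{lem:angles}(b) gives $y_j^*\dot VV^{-1}y_j=2ib_j$ for almost every $t$. Taking traces in the unitary basis $y_j$, we get
\[
\frac{d}{dt}\arg\det V=2\sum_jb_j,\qquad
\frac d{dt}\tr V^n=n\tr(\dot VV^{-1}V^n)=2in\sum_je^{2inu_j}b_j .
\]
No regularity of $u_j$ or $y_j$ in $t$ is used here. The function
\[
H(t)=\sum_jG(u_j)=\sum_{n\neq0}\frac{g_n}{2in}\tr V^n
\]
is absolutely continuous, with $\dot H=\sum_j(g(u_j)-g_0)b_j$. Therefore
\[
\pi g_0\big(\rho(B_1,[a,b])-\rho(B_2,[a,b])\big)=\int_a^b\sum_jg(u_j)b_j\,dt-H(b)+H(a).
\]
The right side has modulus at most $d\int_a^bF+d\pi g_0$, and $\pi g_0=\int_0^\pi g$.
\end{proof}

Now fix $0<\delta\le2K$ and put $\alpha=\arcsin\frac\delta{2K}$. Let $v$ be the $\pi$-periodic function with
\[
v(u)=2K\sin\big(\min\{|u|+\alpha,\pi/2\}\big),\qquad |u|\le\pi/2 .
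\]
Since $\log\cot(\alpha/2)=\arcosh(1/\sin\alpha)$, we have
\begin{equation}\label{eq:tau}
\tau:=\int_0^\pi\frac{du}{v(u)}=\frac1K\Big(\alpha+\int_\alpha^{\pi/2}\frac{ds}{\sin s}\Big)
=\frac1K\Big(\arcsin\frac\delta{2K}+\arcosh\frac{2K}\delta\Big).
\end{equation}

\begin{lem}\label{lem:speed}
Let $C_1,C_2\in\Sym(2d)$ satisfy $\|C_1\|,\|C_2\|\le K$ and $\|C_1-C_2\|\le\delta$. Then
\[
|\langle C_1e^{uJ}y,e^{uJ}y\rangle-\langle C_2y,y\rangle|\le v(u)\qquad(u\in\R,\ |y|=1).
\]
\end{lem}

\begin{proof}
By periodicity we may assume $|u|\le\pi/2$. Put $x=e^{uJ/2}y$ and
\[
f(s)=\frac1{2K}\big(\langle C_1e^{sJ}x,e^{sJ}x\rangle-\langle C_2e^{-sJ}x,e^{-sJ}x\rangle\big).
\]
The quantity to be estimated is $2K|f(u/2)|$. We have $|f|\le1$ and $|f(0)|\le\sin\alpha$. Moreover $f(s)=a+b\cos(2s-c)$ for some constants, so $|a|+|b|\le1$. This gives the Bernstein--Szeg\H{o} inequality
\[
f^2+\tfrac14f'^2\le(|a|+|b|)^2\le1 .
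\]
Hence $\arcsin(rf)$ is $2$-Lipschitz for $0<r<1$, and in the limit for $r=1$. Thus $|\arcsin f(u/2)|\le\alpha+|u|$, which is the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:global}.}
\begin{proof}
By \eqref{eq:tau}, the right side of \eqref{eq:global} is $d/\tau$.

Step 1. Let $B_1,B_2\in E_K$ with $\|B_1-B_2\|\le\delta$. By Lemma \ref{lem:speed}, we can take $g=1/v$ and $F=1$ in Lemma \ref{lem:key}. This gives
\[
|\rho(B_1,[0,l])-\rho(B_2,[0,l])|\le d+dl/\tau\qquad(l>0).
\]
Hence $|\mI_*(B_1)-\mI_*(B_2)|\le d/\tau$.

Step 2. We construct a piecewise continuous extremal pair for $d=1$. For $u\in[0,\pi)$, let $\varphi(u)$ be the point of $[\frac\pi2-\alpha,\frac\pi2+\alpha]$ nearest to $u$. Extend it by $\varphi(u+\pi)=\varphi(u)+\pi$. Then
\[
2K\cos(u-\varphi(u))=v(u),\qquad 2K|\cos\varphi(u)|\le\delta .
\]
Let $u(t)$ solve $\dot u=v(u)$, $u(0)=0$, so that $u(t+\tau)=u(t)+\pi$. With $\varphi=\varphi(u(t))$, define
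\[
C_\pm(t)=K\begin{bmatrix}\pm\cos\varphi&\sin\varphi\\ \sin\varphi&\mp\cos\varphi\end{bmatrix}.
\]
These functions are continuous outside $\tau\Z$. They satisfy $\|C_\pm\|=K$ and $\|C_+-C_-\|\le\delta$. The polar angle of a solution of $\dot z=JC_\pm z$ obeys $\dot\theta=\pm K\cos(2\theta\mp\varphi)$. The solution with $\theta(0)=0$ is $\theta=\pm u/2$. Hence $\rho(C_\pm,[0,l])=\pm u(l)/(2\pi)$ and $\mI(C_\pm)=\pm1/(2\tau)$.

Step 3. We remove the jumps by a change of time. Choose a $C^1$ function $s(t)$ with $s(0)=0$ and $0\le\dot s\le1$ which crosses each interval $[n\tau,(n+1)\tau]$ in time $\tau+2^{-|n|}$, with speed zero at both ends. Then $B_\pm(t)=\dot s(t)C_\pm(s(t))$ belong to $E_K$, and $\|B_+-B_-\|\le\delta$. Their fundamental solutions are $\gamma_{C_\pm}(s(t))$, and $s(t)/t\to1$. So $\mI(B_+)-\mI(B_-)=1/\tau$. The symplectic direct sum of $d$ copies gives $d/\tau$.
\end{proof}

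Another choice of $g$ removes the assumption (L1).

\begin{cor}\label{cor:mean}
Let $B_1,B_2$ be locally integrable, and suppose that
\[
\bar K=\varlimsup_{l\to+\infty}\frac1l\int_0^l\|B_2(t)\|\,dt,\qquad
\bar\delta=\varlimsup_{l\to+\infty}\frac1l\int_0^l\|B_1(t)-B_2(t)\|\,dt
\]
are finite. Then for $\mI_*=\mI_U,\mI_L$ and every $a>0$,
\[
|\mI_*(B_1)-\mI_*(B_2)|\le\frac{d(\bar K+\bar\delta/a)}{\log(1+\pi/a)} .
\]
For $a=\bar\delta\log(1/\bar\delta)$, the right side is $(d\bar K+o(1))/\log(1/\bar\delta)$ as $\bar\delta\to0$.
\end{cor}

\begin{proof}
The indices are finite by \eqref{eq:rate}. For $x=e^{uJ}y$ and $|y|=1$, we have $|x-y||x+y|=2|\sin u|$. Therefore
\[
|\langle B_1(t)x,x\rangle-\langle B_2(t)y,y\rangle|\le\|B_1(t)-B_2(t)\|+2\|B_2(t)\||\sin u| .
\]
Apply Lemma \ref{lem:key} with $g=1/(a+2|\sin u|)$ and $F(t)=\|B_2(t)\|+\|B_1(t)-B_2(t)\|/a$. Here $\int_0^\pi g\ge2\int_0^{\pi/2}\frac{du}{a+2u}=\log(1+\pi/a)$.
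\end{proof}

\section{The mean index near an ergodic system}

In this section and the next we assume (L2), and we put $K=\|S\|$. Almost every point of $X$ is generic, by Birkhoff's theorem. We start with a standard averaging lemma.

\begin{lem}\label{lem:additive}
Let $a:X\times[0,\infty)\to\R$ be continuous, with $|a(q,t+T)-a(q,t)-a(\phi_tq,T)|\le c$ for all $q,t,T$. There is a number $\bar a$ such that $a(q,l)/l\to\bar a$ for every generic $q$, and
\[
\Big|T\bar a-\int a(q,T)\,d\mu(q)\Big|\le c\qquad(T>0).
\]
\end{lem}

\begin{proof}
Fix $T$ and a generic $q$. Integration over $t\in[0,l]$ gives
\[
\Big|\int_l^{l+T}a(q,t)\,dt-\int_0^Ta(q,t)\,dt-\int_0^la(\phi_tq,T)\,dt\Big|\le cl .
\]
The first integral is $Ta(q,l)+O(1)$ as $l\to\infty$. So every limit point of $a(q,l)/l$ lies within $c/T$ of $\frac1T\int a(\cdot,T)\,d\mu$. As $T$ is arbitrary, these limit points coincide and do not depend on $q$.
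\end{proof}

By \eqref{eq:rate} and Gronwall's inequality, $\rho(C,[0,T])$ is a Lipschitz function of $(C|_{[0,T_0]},T)$ when $\|C\|$ is bounded and $T\le T_0$. In view of Lemma \ref{lem:winding}(a), the last lemma applies to $\rho(B_q,[0,T])$. Thus $\mI(B_q)$ exists and has the same value at all generic points.

For $\eps,\delta>0$ we introduce
\begin{align*}
N_\delta(C,[a,b])&=\rho(C+\delta I,[a,b])-\rho(C-\delta I,[a,b]),\\
R_{\eps,\delta}(q,T)&=\sup\big\{N_\delta(B_q+P,[0,T]) : P:\R\to\Sym(2d)\text{ measurable},\ \|P\|\le\eps\big\}.
\end{align*}
By Lemma \ref{lem:winding}, $N_\delta$ is nonnegative, and it is additive over adjacent intervals up to an error $2d$. Perturbations on adjacent intervals can be chosen independently, so
\begin{equation}\label{eq:Radd}
|R_{\eps,\delta}(q,t+T)-R_{\eps,\delta}(q,t)-R_{\eps,\delta}(\phi_tq,T)|\le2d .
\end{equation}
Also $R_{\eps,\delta}$ is continuous, as the supremum of an equicontinuous family. Let $\bar R(\eps,\delta)$ be its growth rate, given by Lemma \ref{lem:additive}. Theorem \ref{thm:local} will follow from upper and lower bounds for $\bar R$.

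\begin{lem}\label{lem:jensen}
Let $C$ be bounded and measurable, and let $0<\delta<r$. Then
\[
\big(N_\delta(C,[0,T])-3d\big)\log\frac r\delta\le\max_{s\in\C,\,|s|=r}\log\|\wedge^d\gamma_{C+sI}(T)\|-\log\|\wedge^d\gamma_C(T)\| .
\]
\end{lem}

\begin{proof}
Write $\gamma_C(T)=U_1\diag(\Sigma,\Sigma^{-1})U_2$, with $U_1,U_2$ orthogonal symplectic and $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$. Let $D(s)$ be the determinant of the upper left $d\times d$ block of $U_1^{-1}\gamma_{C+sI}(T)U_2^{-1}$. It is an entire function, and
\[
D(0)=\|\wedge^d\gamma_C(T)\|,\qquad|D(s)|\le\|\wedge^d\gamma_{C+sI}(T)\| .
\]
Consider $-J\frac d{dt}-C$ with boundary conditions $z(0)\in U_2^{-1}L_0$ and $z(T)\in U_1JL_0$. Its eigenspace at $s$ is isomorphic to the kernel of the block above. So $D$ vanishes at each eigenvalue, to order at least the multiplicity. By Lemma \ref{lem:winding}(d), $D$ has at least $N_\delta(C,[0,T])-3d$ zeros in $|s|\le\delta$. Now apply Jensen's formula on $|s|\le r$.
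\end{proof}

We shall use the following result of Bochi and Gourmelon.

\begin{thm}[{\cite[Theorem A]{BoG09}}]\label{thm:BG}
Let $\Gamma_q(n)$ be a continuous cocycle of invertible matrices over a homeomorphism of a compact space. Suppose that $\sigma_{j+1}(\Gamma_q(n))/\sigma_j(\Gamma_q(n))$ decays exponentially, uniformly in $q$. Then there is a continuous invariant splitting $E_q\oplus F_q$ with $\dim E_q=j$ such that, for all large $n$ and all $q$, we have $|\Gamma_q(n)x'|\le\frac12|\Gamma_q(n)x|$ for unit vectors $x\in E_q$, $x'\in F_q$.
\end{thm}

\begin{lem}\label{lem:upper}
For each $\eta>0$ there is $\eps_0>0$ such that $\bar R(\eps_0,\delta)\log(\eps_0/\delta)\le\kappa+3\eta$ for $0<\delta<\eps_0$.
\end{lem}

\begin{proof}
Put $\Lambda_j=\lambda_1+\dots+\lambda_j=\lim_{t\to\infty}\frac1t\int\log\|\wedge^j\gamma_q(t)\|\,d\mu$. Fix a large integer $h$ with
\[
\int\log\|\wedge^d\gamma_q(h)\|\,d\mu\le h(\Lambda_d+\eta).
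\]
As $\|P\|\to0$, we have $\gamma_{B_q+P}(h)\to\gamma_q(h)$ uniformly in $q$, also for complex $P$. Hence, if $\eps_0$ is small and $\|P\|\le2\eps_0$, submultiplicativity gives
\begin{equation}\label{eq:above}
\log\|\wedge^d\gamma_{B_q+P}(nh)\|\le\sum_{i=0}^{n-1}\log\|\wedge^d\gamma_{\phi_{ih}q}(h)\|+\eta nh .
\end{equation}

We claim that, for small $\eps_0$, there is $c$ such that
\begin{equation}\label{eq:below}
\log\|\wedge^d\gamma_{B_q+P}(nh)\|\ge\log\|\wedge^k\gamma_{B_q+P}(nh)\|\ge\log\|\wedge^k\gamma_q(nh)\|-\eta nh-c
\end{equation}
for all $n$, all $q\in\supp\mu$ and all real symmetric $P$ with $\|P\|\le\eps_0$. The first inequality holds because $\sigma_d\ge1$ for a symplectic matrix. The second is trivial if $k=0$.

If $k\ge1$, the ratio $\sigma_2/\sigma_1$ for $\Gamma_q=\wedge^k\gamma_q$ equals the ratio $\sigma_{k+1}/\sigma_k$ for $\gamma_q$. So Theorem \ref{thm:BG} gives a splitting $\wedge^k\R^{2d}=E_q\oplus F_q$ over $\supp\mu$ with $\dim E_q=1$. We may assume that its conclusion holds for all times $n\ge h$. Write $x=x^E+x^F$, and consider the cones $|x^F|\le|x^E|$. By compactness, every matrix $\Gamma'$ close enough to $\Gamma_q(h)$ maps the cone at $q$ into the cone at $\phi_hq$, and on that cone
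\[
|(\Gamma'x)^E|\ge e^{-\eta h}\,\|\Gamma_q(h)|_{E_q}\|\,|x^E| .
\]
The required closeness is uniform in $q$. Iterate this estimate, starting with a unit vector of $E_q$. The projections of the splitting are bounded, and $\|\Gamma_q(nh)\|$ is at most a constant times $\|\Gamma_q(nh)|_{E_q}\|$. This proves \eqref{eq:below}.

Apply Lemma \ref{lem:jensen} to $C=B_q+P$ with $r=\eps_0$, and take the supremum over $P$. By \eqref{eq:above} and \eqref{eq:below},
\[
\big(R_{\eps_0,\delta}(q,nh)-3d\big)\log\frac{\eps_0}\delta\le\sum_{i=0}^{n-1}\log\|\wedge^d\gamma_{\phi_{ih}q}(h)\|-\log\|\wedge^k\gamma_q(nh)\|+2\eta nh+c .
\]
Integrate in $q$, divide by $nh$ and let $n\to\infty$. Since $\Lambda_d-\Lambda_k=\kappa$, we obtain the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:local}(i).}
\begin{proof}
Take $\eps_0$ from Lemma \ref{lem:upper}, with $\eta/4$ in place of $\eta$. Let $\eps<\eps_0/2$ and $\delta=\|B_1-B_2\|\le2\eps$. Both $B_1$ and $B_2$ lie between $B_1-\delta I$ and $B_1+\delta I$. By Lemma \ref{lem:winding}(c),
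\[
|\rho(B_1,[0,l])-\rho(B_2,[0,l])|\le N_\delta(B_1,[0,l])\le R_{\eps_0,\delta}(p,l).
\]
So $|\mI_*(B_1)-\mI_*(B_2)|\le(\kappa+\frac34\eta)/\log(\eps_0/\delta)$. If $\eps$ is small enough, this is at most $(\kappa+\eta)/\log(1/\delta)$.
\end{proof}

\section{The sharpness of the local constant}

The main result of this section is the opposite estimate.

\begin{thm}\label{thm:lower}
For every $\eps>0$, we have $\varliminf_{\delta\to0}\bar R(\eps,\delta)\log(1/\delta)\ge\kappa$.
\end{thm}

We prepare two lemmas on matrices. An \emph{$\eps_1$-perturbation} of a sequence $A_i\in\Sp(2d)$ is a sequence $\tilde A_i\in\Sp(2d)$ with $\|\tilde A_i-A_i\|<\eps_1$ for all $i$. The first lemma is a version of the perturbation lemma of Ma\~n\'e, Bochi and Viana \cite{Boc02,BV05}.

\begin{lem}\label{lem:mane}
Given $K_1,\eps_1>0$, there are $C_0,\beta_0>0$ with the following property. Let $A_0,\dots,A_{n-1}$, $n\ge1$, be symplectic matrices of norm at most $K_1$, and let $A^n=A_{n-1}\cdots A_0$. Suppose that unit vectors $x,x'$ satisfy $|A^nx'|\ge C_0e^{-\beta_0n}|A^nx|$. Then the product of some $\eps_1$-perturbation maps the line $\R x$ to the line $\R A^nx'$.
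\end{lem}

\begin{proof}
Angles below are angles between lines. The compact group $U(d)=\Sp(2d)\cap O(2d)$ acts transitively on lines. So there is $\theta\in(0,\pi/2)$ such that any two lines at angle at most $\theta$ are related by some $U\in U(d)$ with $\|U-I\|<\eps_1/(3K_1)$. Let $x_i,x_i'$ be the images of $x,x'$ under $A_{i-1}\cdots A_0$. It suffices to find nonzero vectors $z_0,\dots,z_n$ with
\[
\angle(x,z_0)\le\theta,\qquad\angle(A_iz_i,z_{i+1})\le\theta,\qquad\angle(z_n,x_n')\le\theta .
\]
Indeed, each $A_i$ then has to be multiplied by at most three such matrices $U$.

If $\angle(x_l,x_l')\le\theta$ for some $l$, take $z_i=x_i$ for $i<l$ and $z_i=x_i'$ for $i\ge l$. Otherwise put $s=\sin\theta$ and $z_i=x_i+s^2(1+s^2)^ix_i'$. Then $|z_0-x|=s^2$, and
\[
|A_iz_i|\ge s^3(1+s^2)^i|x_{i+1}'|,\qquad|z_{i+1}-A_iz_i|=s^4(1+s^2)^i|x'_{i+1}| .
\]
Since $\sin\angle(z,z')\le|z-z'|/|z|$, the first two conditions hold. The third holds if $|x_n|\le s^3(1+s^2)^n|x_n'|$. So we can take $C_0=s^{-3}$ and $\beta_0=\log(1+s^2)$.
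\end{proof}

Put $i'=2d+1-i$. For the rest of this section, matrices are written in the basis $e_1,\dots,e_{2d}$, where $e_1,\dots,e_d$ is the standard basis of $L_0$ and $e_{i'}=Je_i$ for $i\le d$. A symplectic matrix is \emph{monomial of type $w$} if it maps $\R e_i$ to $\R e_{w(i)}$ for all $i$. The permutation $w$ then commutes with $i\mapsto i'$. Define
\[
s_j=(j,\,j+1)(j',\,(j+1)')\quad(j<d),\qquad s_d=(d,\,d+1).
\]
By the Bruhat decomposition \cite[Chapter VII]{Kna02}, every $g\in\Sp(2d)$ is a product $g^-\Pi g^+$ of symplectic matrices, where $\Pi$ is monomial, $g^-$ is unipotent lower triangular and $g^+$ is unipotent upper triangular. The next lemma is a case of the closure relations between Bruhat cells. We give a direct proof.

\begin{lem}\label{lem:bruhat}
Let $1\le j\le d$ and $V_j=\mathrm{span}(e_1,\dots,e_j)$. If $g\in\Sp(2d)$ maps a nonzero vector of $V_j$ into $V_j^\perp$, then $g$ is a limit of products $g^-\Pi g^+$ with $\Pi$ of type $s_j$.
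\end{lem}

\begin{proof}
The map $(g,x)\mapsto(x,gx)$ is an analytic submersion from $\Sp(2d)\times(\R^{2d}\setminus0)$ onto $(\R^{2d}\setminus0)^2$. Its fibres are connected, because the stabilizer of a vector is a semidirect product of $\Sp(2d-2)$ and a Heisenberg group. Let $Z$ be the preimage of $(V_j\setminus0)\times(V_j^\perp\setminus0)$. It is an analytic manifold. Each of its components contains the fibre over one of the four points $(\pm e_j,\pm e_{j+1})$, and so contains a point $(\Pi,\pm e_j)$ with $\Pi$ monomial of type $s_j$.

Let $\Delta_i$ be the leading principal minor of order $i$. We have $\Delta_j=0$ on $Z$. The analytic function $\prod_{i\le d,\,i\ne j}\Delta_i$ is nonzero at the points just found, hence on a dense subset of $Z$. At a point of this subset, write the matrix as $g^-\Pi g^+$, with $\Pi$ of some type $w$. The factors $g^\pm$ do not change the minors $\Delta_i$. So, for $i\le d$, the set $\{1,\dots,i\}$ is preserved by $w$ exactly when $i\ne j$. Since $w$ commutes with $i\mapsto i'$, this forces $w=s_j$.
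\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:lower}.}
\begin{proof}
We may assume $\kappa>0$. Fix $0<\kappa_0<\kappa$ and put $m=d-k\ge1$. The map $\phi_h$ is $\mu$-ergodic for all but countably many $h$ \cite{PS71}. For the system $(\phi_{ht},hS)$, the constant $\kappa$ is multiplied by $h$, and the rate $\bar R$ at $(h\eps,h\delta)$ is $h$ times the original rate at $(\eps,\delta)$. So we may assume that $\phi_1$ is ergodic.

For $H\in\Sym(2d)$, the path $\gamma_q(t)e^{tJH}$ is the fundamental solution for $B_q+(\gamma_q^{-1})^TH\gamma_q^{-1}$. Hence there is $\eps_1\in(0,1)$ such that, for all $q$:
\begin{itemize}
\item[$(*)$] every symplectic matrix within $2\eps_1$ of $\gamma_q(1)$ equals $\gamma_{B_q+P}(1)$ for some $P$ with $\|P\|\le\eps$.
\end{itemize}
Take $C_0,\beta_0$ from Lemma \ref{lem:mane}, for this $\eps_1$ and $K_1=e^K+1$.

\medskip
Step 1. We pass to a nearby cocycle with distinct exponents.

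Let $Y=X\times U(d)$. For $y=(q,U)$, the Iwasawa decomposition gives $\gamma_q(1)U=U'\mathsf T(y)$. Here $U'\in U(d)$, and $\mathsf T(y)$ is symplectic and upper triangular with positive diagonal. The map $f(y)=(\phi_1q,U')$ is a homeomorphism of $Y$. Choose an $f$-ergodic measure $\nu$ which projects to $\mu$. For $\Theta=\diag(\theta_1,\dots,\theta_d,-\theta_d,\dots,-\theta_1)$, put
\[
A(y)=\gamma_q(1)Ue^\Theta U^{-1},\qquad A^n(y)=A(f^{n-1}y)\cdots A(y).
\]
This symplectic cocycle is orthogonally conjugate to $\mathsf Te^\Theta$. The exponents of a continuous triangular cocycle are the means of the logarithms of its diagonal entries \cite{JPS87,Arn98}. So the exponents of $A$ are $\pm(a_i+\theta_i)$, where the numbers $\pm a_i$ are the $\lambda_j$ in some order. For arbitrarily small $\Theta$ they are distinct. We list them as $\chi_1>\dots>\chi_{2d}$, with $\chi_{i'}=-\chi_i$.

Let $k<j\le d$. Since $j$ is not dominated, there are $q_j\in\supp\mu$ and an integer $n_j\ge1$ such that
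\begin{equation}\label{eq:nondom}
\sigma_{j+1}(A^{n_j}(y))>C_0e^{-\beta_0n_j}\sigma_j(A^{n_j}(y))
\end{equation}
for $\Theta=0$ and $y\in\{q_j\}\times U(d)$. This persists for small $\Theta$ and for $y\in O_j\times U(d)$, where $O_j$ is a neighbourhood of $q_j$. The last set has measure $\mu(O_j)>0$. We now fix a small $\Theta$ such that the exponents are distinct, each inequality \eqref{eq:nondom} holds on a set of positive measure, and
\[
\|A(y)-\gamma_q(1)\|<\eps_1,\qquad\kappa_1:=\chi_{k+1}+\dots+\chi_d>\kappa_0 .
\]

Oseledets' theorem \cite{Arn98} gives measurable invariant lines $E_i(y)$ with exponent $\chi_i$ in both time directions. The symplectic form is invariant, so it vanishes on $E_i\times E_l$ unless $l=i'$. Hence there is a measurable $Q(y)\in\Sp(2d)$ with $Q(y)e_i\in E_i(y)$ for all $i$, and $|Q(y)e_i|=1$ for $i\le d$. For a given $y$, write $A_n=A(f^ny)$ and $Q_n=Q(f^ny)$. The \emph{transition matrix} of a perturbation $\tilde A_a,\dots,\tilde A_{b-1}$ is $Q_b^{-1}\tilde A_{b-1}\cdots\tilde A_aQ_a$. Without perturbation it is a diagonal matrix $D(a,b)$. For almost every $y$, as $n\to+\infty$,
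\begin{equation}\label{eq:osel}
\log|D(0,n)e_i|=n\chi_i+o(n),\quad\log|D(-n,0)e_i|=n\chi_i+o(n),\quad\log\|Q_{\pm n}\|=o(n).
\end{equation}
Indeed, the first two relations hold for $i\le d$ by the normalization of $Q$, and for $i>d$ because $D$ is symplectic. Comparing them with the growth of the vectors $Q_0e_i$ under the cocycle gives the third. Note that $\|Q_n^{-1}\|=\|Q_n\|$.

\medskip
Step 2. We permute the lines $E_i$.

Let $Y(w,n)$ be the set of $y$ for which some $\eps_1$-perturbation of $A_0,\dots,A_{n-1}$ has a monomial transition matrix of type $w$. It is measurable, since the condition defines a $\sigma$-compact set of tuples $(A_0,\dots,A_{n-1},Q_0,Q_n)$. Call $w$ \emph{realizable} if $\nu(Y(w,n))>0$ for some $n$.

If $y\in Y(w_1,n_1)$ and $f^ly\in Y(w_2,n_2)$ with $l\ge n_1$, then $y\in Y(w_2w_1,l+n_2)$. By ergodicity, a product of realizable permutations is therefore realizable.

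We show that $s_j$ is realizable for $k<j\le d$. Take $y$ satisfying \eqref{eq:nondom} and \eqref{eq:osel}, and let $n=n_j$. By the min-max principle, there are unit vectors $x\in Q_0V_j$ and $x'\in Q_0V_j^\perp$ with
\[
|A^n(y)x|\le\sigma_j(A^n(y)),\qquad|A^n(y)x'|\ge\sigma_{j+1}(A^n(y)).
\]
Lemma \ref{lem:mane} gives an $\eps_1$-perturbation of $A_0,\dots,A_{n-1}$ whose transition matrix maps a nonzero vector of $V_j$ into $V_j^\perp$. The transition matrices of $\eps_1$-perturbations form an open subset of $\Sp(2d)$. By Lemma \ref{lem:bruhat}, one of them has the form $g^-\Pi g^+$ with $\Pi$ of type $s_j$.

We cancel $g^+$ in the distant past and $g^-$ in the distant future. For $a<0$ and $b>n$, put
\[
h_a=D(a,0)^{-1}(g^+)^{-1}D(a,0),\qquad h_b=D(n,b)(g^-)^{-1}D(n,b)^{-1}.
\]
For $i<l$, the $(i,l)$ entry of $h_a$ has modulus at most $e^{-|a|(\chi_i-\chi_l)+o(|a|)}$, and the $(l,i)$ entry of $h_b$ has modulus at most $e^{-b(\chi_i-\chi_l)+o(b)}$. So $h_a$ and $h_b$ tend to $I$ exponentially fast. By \eqref{eq:osel}, for large $|a|$ and $b$ the matrices
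\[
\tilde A_a=A_aQ_ah_aQ_a^{-1},\qquad\tilde A_{b-1}=Q_bh_bQ_b^{-1}A_{b-1}
\]
are within $\eps_1$ of $A_a$ and $A_{b-1}$. Together with the perturbation already made, they give the transition matrix
\[
h_bD(n,b)\,g^-\Pi g^+\,D(a,0)h_a=D(n,b)\,\Pi\,D(a,0).
\]
Thus $f^ay\in Y(s_j,b-a)$. There are only countably many pairs $(a,b)$, so $s_j$ is realizable.

The involutions $s_{k+1},\dots,s_d$ generate all permutations which fix $1,\dots,k$ and commute with $i\mapsto i'$. In particular, the following cycle of length $2m$ is realizable:
\[
w:\quad k+1\mapsto k+2\mapsto\dots\mapsto d\mapsto(k+1)'\mapsto(k+2)'\mapsto\dots\mapsto d'\mapsto k+1 .
\]
Fix $n_0$ with $\nu(Y(w,n_0))>0$.

\medskip
Step 3. We construct many approximate eigenfunctions.

Fix an integer $M>7d$. Let $y=(q,U)$ satisfy \eqref{eq:osel} and visit $Y(w,n_0)$ with a positive limiting frequency. Almost every $y$ does. We let the integer $\ell$ tend to infinity, with $M$ and $y$ fixed.

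For each $r=0,\dots,M-1$, the first visit to $Y(w,n_0)$ after time $r\ell$ occurs at time $r\ell+o(\ell)$. At that time insert a perturbation of length $n_0$ and type $w$. Leave the other $A_n$ unchanged. The transition matrix of an inserted piece, and its inverse, have norm $e^{o(\ell)}$. By \eqref{eq:osel}, the transition matrix $G_r$ from time $r\ell$ to time $(r+1)\ell$ satisfies
\begin{equation}\label{eq:Gr}
G_re_i=\pm e^{\ell\chi_{w(i)}+o(\ell)}e_{w(i)} .
\end{equation}
By $(*)$, the perturbed sequence consists of the time-one maps of a system $B_q+P$ on $[0,M\ell]$, with $\|P\|\le\eps$.

For $m\le r\le M-m$, let $\zeta_r$ be the solution of this system with $\zeta_r(r\ell)=Q_{r\ell}e_d$. By \eqref{eq:Gr}, $\zeta_r((r+i)\ell)$ is a multiple of $Q_{(r+i)\ell}e_{w^i(d)}$. The choice of $w$ gives
\[
\sum_{i=-m+1}^{0}\chi_{w^i(d)}=\kappa_1,\qquad\sum_{i=1}^m\chi_{w^i(d)}=-\kappa_1 .
\]
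Hence $|\zeta_r((r\pm m)\ell)|=e^{-\kappa_1\ell+o(\ell)}$. Let $\psi_r$ be the continuous function which vanishes outside $[(r-m)\ell,(r+m)\ell]$, equals $1$ on $[(r-m)\ell+1,(r+m)\ell-1]$, and is affine on the two remaining unit intervals. Consider
\[
z=\sum_{r=m}^{M-m}c_r\psi_r\zeta_r,\qquad\max_r|c_r|=1,\qquad\cA_P=-J\frac d{dt}-B_q-P .
\]
The estimates below are uniform in the $c_r$. Since $\cA_Pz=-\sum_rc_r\dot\psi_rJ\zeta_r$, we have
\[
\|\cA_Pz\|_{L^2}\le e^{-\kappa_1\ell+o(\ell)}.
\]
For $0<|i|<m$ we have $w^i(d)\ne d$. So the $e_d$-coordinate of $Q_{r\ell}^{-1}z(r\ell)$ is exactly $c_r$, and $\|z\|_{L^\infty}\ge e^{-o(\ell)}$. On the other hand,
\[
\|z\|_{L^\infty}\le\|z\|_{L^2}+\|\dot z\|_{L^2}\le(1+K+\eps)\|z\|_{L^2}+\|\cA_Pz\|_{L^2}.
\]
Thus $\|z\|_{L^2}\ge e^{-o(\ell)}$. For large $\ell$, we conclude that
\begin{equation}\label{eq:quasi}
\|\cA_Pz\|_{L^2}\le e^{-\kappa_0\ell}\|z\|_{L^2}
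\end{equation}
on a space of dimension $M-2m+1$, whose elements vanish at $0$ and at $M\ell$.

\medskip
Step 4. For small $\delta$, take $\ell=\lceil\kappa_0^{-1}\log(1/\delta)\rceil$. With the boundary conditions $z(0),z(M\ell)\in L_0$, the operator $\cA_P$ has at least $M-2m+1$ eigenvalues in $[-\delta,\delta]$. Otherwise some nonzero $z$ in the space above would be orthogonal to the corresponding eigenfunctions, contrary to \eqref{eq:quasi}. By Lemma \ref{lem:winding}(d),
\[
\varliminf_{\delta\to0}R_{\eps,\delta}(q,M\ell)\ge M-5d\qquad\text{for $\nu$-almost every }(q,U).
\]
Lemma \ref{lem:additive} and \eqref{eq:Radd} give $M\ell\,\bar R(\eps,\delta)\ge\int R_{\eps,\delta}(q,M\ell)\,d\mu-2d$. Since $R_{\eps,\delta}\ge0$, Fatou's lemma applies along any sequence $\delta\to0$. We obtain
\[
\varliminf_{\delta\to0}\bar R(\eps,\delta)\log\frac1\delta\ge\kappa_0\,\frac{M-7d}M .
\]
Finally let $M\to\infty$ and $\kappa_0\to\kappa$.
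\end{proof}

It remains to obtain the perturbation from a continuous function on $X$. We use Rudolph's theorem \cite{Rud76}: for each $T>0$, an aperiodic ergodic flow is isomorphic to a special flow whose roof function takes only the values $T$ and $\sqrt2\,T$. In other words, almost every orbit can be cut into segments of these two lengths, in a measurable and flow-invariant way.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:local}(ii).}
\begin{proof}
Suppose first that $\mu$ is carried by a rest point or a periodic orbit. By Floquet theory, $j$ is dominated whenever $\lambda_j>\lambda_{j+1}$. Hence $\kappa=0$, and $S'=S$ works by monotonicity.

In all other cases no generic point is periodic, so the flow is aperiodic. By Theorem \ref{thm:lower}, we have $\bar R(\eps,\delta)>(\kappa-\eta)/\log(1/\delta)$ for all small $\delta$. Fix such a $\delta$. It is enough to make $\mI(B'+\delta I)-\mI(B'-\delta I)$ exceed any given number smaller than $\bar R(\eps,\delta)$.

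Cut the orbits by Rudolph's theorem, with $T$ large. Let $T'\in\{T,\sqrt2\,T\}$. By equicontinuity, $X$ has a finite Borel partition such that, on each piece, a single perturbation comes within $1$ of the supremum $R_{\eps,\delta}(\cdot,T')$. On each orbit segment, use the perturbation assigned to its length and its initial point. This defines a measurable $P:X\to\Sym(2d)$ with $\|P\|\le\eps$.

For almost every $q$, put $C_q(t)=(S+P)(\phi_tq)$, and let $t_0<t_1<\cdots$ be the nonnegative cutting times. Almost additivity of $N_\delta$ and of $R_{\eps,\delta}$ gives
\[
N_\delta(C_q,[t_0,t_n])\ge R_{\eps,\delta}(\phi_{t_0}q,t_n-t_0)-n(1+4d).
\]
As $n\le(t_n-t_0)/T$ and the segments have bounded length,
\[
\mI_U(C_q+\delta I)-\mI_U(C_q-\delta I)\ge\varliminf_{l\to\infty}\frac{N_\delta(C_q,[0,l])}l\ge\bar R(\eps,\delta)-\frac{5d}T .
\]
By Lusin's theorem, there is a continuous $P':X\to\Sym(2d)$ with $\|P'\|\le\eps$ and with $\int\|P(q)-P'(q)\|\,d\mu$ as small as we please. Put $S'=S+P'$. For almost every $q$, this integral equals the time average of the same function along the orbit of $q$. By Corollary \ref{cor:mean}, replacing $P$ by $P'$ changes the two indices above by an arbitrarily small amount. The indices for $S'\pm\delta I$ are the same at all generic points, including $p$. This proves (ii).

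Formula \eqref{eq:local} follows from (i), and from (ii) with $B_1=B'+\delta I$ and $B_2=B'-\delta I$.
\end{proof}

\section{The relation with the Fredholm property}

Here $X$ is a torus, $\phi$ is a linear flow with rationally independent frequencies, and $\mu$ is Lebesgue measure. Observe that
\[
\cA-sJ=-J\Big(\frac d{dt}-(JB-sI)\Big).
\]
This operator is Fredholm if and only if $e^{-st}\gamma_B(t)$ has an exponential dichotomy on each half-line \cite{Pal88,BG92}. A dichotomy on a half-line passes to all limit equations, on the whole line and with the same constants \cite{Cop78,JONNF16}. Since the flow is minimal, $\cA-sJ$ is Fredholm if and only if $e^{-st}\gamma_q(t)$ has an exponential dichotomy on $\R$, uniformly in $q\in X$.

\begin{lem}\label{lem:fredholm}
Let $0\le s\le\lambda_1$. Then $\cA-sJ$ is Fredholm if and only if $\lambda_{i+1}<s<\lambda_i$ for some dominated index $i\le d$.
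\end{lem}

\begin{proof}
$(\Rightarrow)$ Let $i$ be the unstable dimension of the dichotomy. Exactly $i$ exponents are larger than $s$, and the others are smaller. As $0\le s\le\lambda_1$, we have $1\le i\le d$. The dichotomy gives $\sigma_i(\gamma_q(t))\ge C^{-1}e^{(s+\beta)t}$ and $\sigma_{i+1}(\gamma_q(t))\le Ce^{(s-\beta)t}$ for some $C,\beta>0$. So $i$ is dominated.

$(\Leftarrow)$ Choose $h>0$ such that $\phi_h$ is uniquely ergodic, and let $E\oplus F$ be the splitting of index $i$ which Theorem \ref{thm:BG} gives over $\phi_h$. The exponents on $E$ are $\lambda_1,\dots,\lambda_i$, and the others belong to $F$. For a continuous subadditive cocycle $a_n$ over a uniquely ergodic map, one has $\varlimsup\frac1n\max_qa_n(q)\le\lim\frac1n\int a_n\,d\mu$ \cite{Fur97}. Apply this to
\[
\log\|\gamma_q(nh)|_{F_q}\|\quad\text{and}\quad\log\|(\gamma_q(nh)|_{E_q})^{-1}\| .
\]
Since $\lambda_{i+1}<s<\lambda_i$, the cocycle $e^{-st}\gamma_q(t)$ contracts $F$ and expands $E$ at uniform exponential rates. This is the required dichotomy.
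\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:fredholm}.}
\begin{proof}
Let $j\le k$. Domination gives $\lambda_k>\lambda_{k+1}$, and hence $\lambda_k>0$. Any $s$ with $\max\{\lambda_{k+1},0\}<s<\lambda_k$ lies in $[0,\lambda_j]$, and $\cA-sJ$ is Fredholm by Lemma \ref{lem:fredholm}.

Let $k<j\le d$, and suppose that $\cA-sJ$ is Fredholm for some $s\in[0,\lambda_j]$. The lemma gives a dominated $i\le d$ with $\lambda_{i+1}<\lambda_j$. Then $i\ge j>k$, which is impossible. So the sum in the corollary equals $\kappa$, and Theorem \ref{thm:local} applies.

For $d=1$, the lemma with $s=0$ shows that $\cA$ is Fredholm exactly when $k=1$.
\end{proof}

\section{Appendix}

We collect the standard properties of $W$ and $\rho$ used above, with short proofs. Background can be found in \cite{Atk64,CLM94,RS93,Lon02}. Note that $L=\{z\in\C^d: W(L)\bar z=z\}$, and that an orthonormal basis of $L$ is a unitary basis of $\C^d$.

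\begin{lem}\label{lem:angles}
\begin{itemize}
\item[\rm(a)] Let $L_1,L_2$ be Lagrangian and $V=W(L_1)W(L_2)^{-1}$. There are an orthonormal basis $y_j$ of $L_2$ and real numbers $u_j$ such that $e^{iu_j}y_j$ is an orthonormal basis of $L_1$ and $Vy_j=e^{2iu_j}y_j$. In particular, $\dim_\C\ker(V-I)=\dim(L_1\cap L_2)$.
\item[\rm(b)] Let $L(t)=\gamma_B(t)L$ and $W=W(L(t))$. For almost every $t$, we have $x^*\dot WW^{-1}y=2i\langle B(t)x,y\rangle$ for all $x,y\in L(t)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) After a unitary change of coordinates, $L_2=L_0$. Then $V=W(L_1)$ is symmetric and unitary. Its real and imaginary parts are commuting real symmetric matrices, so it has a real orthonormal eigenbasis $y_j$. If $Vy_j=e^{2iu_j}y_j$, then $x_j=e^{iu_j}y_j$ satisfies $W(L_1)\bar x_j=x_j$.

(b) Extend $y$ to a solution of \eqref{eq:sys} and differentiate $W\bar y=y$. Since $x^*W=x^T$, we get
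\[
x^*\dot WW^{-1}y=x^*\dot y-\overline{x^*\dot y}=2i\,\mathrm{Im}(x^*\dot y)=2i\langle x,B(t)y\rangle .\qedhere
\]
\end{proof}

Taking the trace in (b), with an orthonormal basis $x_j(t)$ of $\gamma_B(t)\gamma_B(a)^{-1}L$, we find
\begin{equation}\label{eq:rate}
\rho_L(B,[a,b])=\frac1\pi\int_a^b\sum_{j=1}^d\langle B(t)x_j(t),x_j(t)\rangle\,dt .
\end{equation}

\begin{lem}\label{lem:winding}
\begin{itemize}
\item[\rm(a)] For Lagrangian $L,L'$, we have $|\rho_L(B,[a,b])-\rho_{L'}(B,[a,b])|\le d$. Hence $|\rho(B,[a,c])-\rho(B,[a,b])-\rho(B,[b,c])|\le d$ for $a\le b\le c$.
\item[\rm(b)] $|i_1(\gamma_B,[0,T])-\rho(B,[0,T])|$ is bounded by a constant depending only on $d$.
\item[\rm(c)] If $B_1\le B_2$, then $\rho_L(B_1,[a,b])\le\rho_L(B_2,[a,b])$.
\item[\rm(d)] Let $B$ be bounded, and consider the self-adjoint operator $-J\frac d{dt}-B$ on $[0,T]$ with Lagrangian boundary conditions $z(0)\in L$, $z(T)\in L'$. The number of its eigenvalues in $[-\delta,\delta]$, counted with multiplicity, differs from $N_\delta(B,[0,T])$ by at most $3d$.
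\end{itemize}
\end{lem}

\begin{proof}
(a) The dimension of $L(t)\cap L'(t)$ is constant. So the eigenvalue $1$ of $W(L(t))W(L'(t))^{-1}$ has constant multiplicity, and the arguments of the other eigenvalues stay in $(0,2\pi)$.

(b) Up to a constant, $i_1$ is the Maslov index of the graph of $\gamma_B$ relative to the diagonal \cite{LZ00}. Replacing the diagonal by $L_0\times L_0$ changes this index by at most $2d$ \cite[Corollary 3.16]{ZWZ18}. The result is the Maslov index of $\gamma_B(t)L_0$ relative to $L_0$. This is the signed number of passages of the eigenvalues of $W(\gamma_B(t)L_0)$ through $1$, which differs from $\rho$ by at most $d$. Compare \cite[Section 1.3]{LW25}.

(c) We may take $[a,b]=[0,T]$. Let $\gamma_s$ be the fundamental solution for $B+sP$, where $P\ge0$. By variation of constants, $\partial_s\gamma_s(T)=J\hat P_s\gamma_s(T)$ with
\[
\hat P_s=(\gamma_s(T)^{-1})^T\Big(\int_0^T\gamma_s^TP\gamma_s\,dt\Big)\gamma_s(T)^{-1}\ge0 .
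\]
By homotopy invariance, the increment in $s$ of $\rho_L(B+sP,[0,T])$ equals that of $\frac1{2\pi}\arg\det W(\gamma_s(T)L)$. This is nonnegative by \eqref{eq:rate}, applied in the variable $s$.

(d) Take $P=I$ above, so that $\hat P_s>0$. The multiplicity of $s$ as an eigenvalue is $\dim\ker(V(s)-I)$, where $V(s)=W(\gamma_s(T)L)W(L')^{-1}$. The unitary path $V$ is analytic, and $-iV'V^{-1}>0$ by Lemma \ref{lem:angles}(b). So its $d$ eigenvalue branches turn strictly counterclockwise. For each branch, the number of visits to $1$ on $[-\delta,\delta]$ differs from its number of turns by at most $1$. The numbers of turns add up to $\rho_L(B+\delta I,[0,T])-\rho_L(B-\delta I,[0,T])$. By (a), this is within $2d$ of $N_\delta(B,[0,T])$.
\end{proof}

\end{document}
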